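\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZB}{Z_{\mathrm{B}}}
\newcommand{\MK}{\mathsf{M}(K_4)}
\DeclareMathOperator{\Cpc}{Cap}

\begin{document}

\title{Random Covers and the Degree-$M$ Bethe Inequality}
\author{Claude}
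\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Kashyap and Vontobel proved that the average permanent of the $M$-fold covers of a nonnegative matrix is at most the $M$-th power of its permanent. We settle the problem of whether this inequality extends to bipartite factor graphs with homogeneous real stable local polynomials, a class for which its limit as $M\to\infty$ is known to hold. It does extend, even coefficient by coefficient, when the local constraints are built from uniform matroids by direct sums and $2$-sums. This covers binary contingency tables, factors of bipartite graphs and Eulerian orientations. For general stable polynomials it fails for every $M\ge2$, by a factor exponential in the number of edges. Among binary matroids, the only obstruction is the cycle matroid of $K_4$. As an application, we extend the van~der~Waerden lower bound for Latin squares to binary arrays with larger line sums.
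\end{abstract}

\maketitle

\section{Introduction}

\subsection{Averaging over covers}\label{ss.intro_covers}

Many counting problems ask for the subgraphs of a bipartite graph that obey one constraint at each vertex. We use the following formalism, known in information theory as a bipartite normal factor graph.

A \emph{model} is a finite bipartite multigraph, with sides $L$, $R$ and edge set $E$, together with a \emph{local polynomial} $p_v$ at each vertex $v$. This is a nonzero multiaffine polynomial with nonnegative coefficients, whose variables $x_e$ are indexed by the set $E_v$ of edges at $v$. The \emph{partition function} is
\[
Z \coloneqq \sum_{S\subset E}\ \prod_{v} (p_v)_{S\cap E_v}\,,
\]
where $(p_v)_T$ is the coefficient of $\prod_{e\in T}x_e$ in $p_v$. Permanents arise when the graph is $K_{n,n}$ and all local polynomials are linear forms.

To form an \emph{$M$-cover}, take $M$ copies $(v,1),\dots,(v,M)$ of each vertex, all carrying the polynomial $p_v$, and choose a permutation $\pi_e$ of $\{1,\dots,M\}$ for each edge. If $e$ joins $u\in L$ to $w\in R$, its $k$-th copy joins $(u,k)$ to $(w,\pi_e(k))$. Let $Z(\pi)$ be the partition function of the resulting model. The \emph{degree-$M$ Bethe partition function} is
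\[
Z_M \coloneqq \big(\E\, Z(\pi)\big)^{1/M},
\]
where the $\pi_e$ are independent and uniform. Thus $Z_1=Z$. Vontobel \cite{V2} showed that $\limsup_{M\to\infty} Z_M$ is the Bethe approximation $\ZB$ of statistical physics.

For permanents, Gurvits \cite{Gu} derived $\ZB\le Z$ from an inequality of Schrijver \cite{Sch}. Vontobel \cite{V1} conjectured the stronger statement
\begin{equation}\label{e.main}
Z_M \le Z \quad\text{for every } M,
\end{equation}
which we call the \emph{degree-$M$ Bethe inequality}. Csikv\'ari's work on $2$-lifts \cite{Cs} gives the case $M=2$, and the full conjecture was proved by Huang, Kashyap and Vontobel \cite{HKV}. Inequality \eqref{e.main} also holds for log-supermodular models, by a theorem of Ruozzi \cite{Ru}.

\subsection{Stable models}

Call a model \emph{stable} if its local polynomials are real stable, and \emph{homogeneous} if they are homogeneous. Besides linear forms, this allows elementary symmetric polynomials, which prescribe vertex degrees, and spanning tree polynomials. By work of Anari and Oveis Gharan \cite{AOG} and of Straszak and Vishnoi \cite{SV}, the inequality $\ZB\le Z$ holds for all stable models. Huang and Vontobel \cite{HV} extended other parts of the theory of the Bethe permanent to homogeneous stable models, and this class heads the list of open problems that closes \cite{HKV}. The question we address is whether \eqref{e.main} holds for it.

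To our knowledge, no counterexample was known, and for $M\ge3$ the question was open even for prescribed degrees. For $M=2$ and prescribed degrees there is the work of Csikv\'ari and Imolay \cite{CI}.

\subsection{An inequality and its limits}

The \emph{basis polynomial} of a matroid is the sum of the monomials $\prod_{e\in B}x_e$ over its bases $B$. Following \cite{GS}, a matroid is called \emph{$2$-level} if it can be built from uniform matroids by direct sums and $2$-sums. The first half of the answer is:

\medskip
\noindent\textbf{Theorem~\ref{t.positive} (short form).}
\emph{If all local polynomials are basis polynomials of $2$-level matroids, then \eqref{e.main} holds, with arbitrary nonnegative weights on the edges.}
\medskip

The inequality holds for each coefficient of the generating polynomial in the edge weights, so the theorem contains the coefficientwise lower bound of \cite{HKV}. The second half of the answer is:

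\medskip
\noindent\textbf{Theorem~\ref{t.negative} (short form).}
\emph{For every $n\ge1$ there is a homogeneous stable model with $12n$ edges such that, for every $M\ge2$,}
\[
\frac{Z_M}{Z} \ge \frac{1}{6n+1}\left(\frac{257}{256}\right)^{n/M}.
\]

So the Bethe lower bound for stable models is not the limit of an inequality valid in finite degree. The exponential rate above, of order $1/M$ per edge, is optimal up to a factor $O(\log M)$. For binary matroids the two theorems fit together exactly: \eqref{e.main} holds on a minor-closed class containing all $U_{1,k}$ if and only if the class omits the cycle matroid of $K_4$ (Corollary~\ref{c.binary}).

Vontobel \cite{V1} also conjectured that $Z(\pi)\le Z^M$ for each individual cover of a permanent. We do not prove or disprove that statement.

\subsection{Organization of the paper}

Section~\ref{s.prelim} collects what we need about stability, capacity and covers. Section~\ref{s.layers} introduces the layers of a polynomial and shows that they are stable for $2$-level matroids. Theorems~\ref{t.positive} and~\ref{t.negative} are proved in Sections~\ref{s.positive} and~\ref{s.negative}. Applications are in Section~\ref{s.appl}, and some questions are in Section~\ref{s.questions}.

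\medskip

We write $[M]=\{1,\dots,M\}$, and identify a set with its indicator vector. The coefficient of $x^\nu=\prod_e x_e^{\nu_e}$ in a polynomial $f$ is $f_\nu$; it is zero if $\nu$ has a negative entry. The notation $f\preceq g$ means that $f_\nu\le g_\nu$ for all $\nu$. Finally,
\[
|\nu|\coloneqq\sum_e\nu_e\,,\qquad
\binom{M}{\nu}\coloneqq\prod_e\binom{M}{\nu_e}\,,\qquad
\one\coloneqq(1,\dots,1)\,,\qquad 0^0\coloneqq1 .
\]

\section{Capacity and covers}\label{s.prelim}

\subsection{Stable polynomials}\label{ss.stable}

A real polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. We use the following standard facts, which can be found in \cite{COSW,Wa}.
\begin{itemize}
\item Stability is preserved by products, and by multiplying the variables by positive constants.
\item Giving a real value to a variable of a stable polynomial, or applying $\sum_e c_e\partial_e$ with all $c_e\ge0$, yields a stable polynomial or zero. In particular, so does extracting the coefficient of a monomial in some of the variables.
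\item The elementary symmetric polynomial $e_r(x_1,\dots,x_k)$, which is the basis polynomial of the uniform matroid $U_{r,k}$, is stable. So is the spanning tree polynomial of a connected graph.
\end{itemize}

\subsection{Capacity}

For a polynomial $f$ with nonnegative coefficients and a nonnegative vector $\alpha$, Gurvits's \emph{capacity} is
\[
\Cpc_\alpha(f)\coloneqq\inf_{x>0}\frac{f(x)}{x^\alpha}\,.
\]
Rescaling the variables by a positive vector $w$ multiplies the capacity by $w^\alpha$. If $f(\one)=1$ and $\nabla f(\one)=\alpha$, the weighted AM--GM inequality gives $f(x)\ge x^\alpha$, and hence $\Cpc_\alpha(f)=1$.

The one deep result that we use is the following.

\begin{theorem}[Anari--Oveis Gharan \cite{AOG}; see also \cite{SV,GL}]\label{t.AOG}
Let $f$, $g$ be stable multiaffine polynomials with nonnegative coefficients in the variables $(x_e)_{e\in E}$. For every $\alpha\in[0,1]^E$,
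\[
\sum_{S\subset E} f_S\, g_S\ \ge\ \alpha^\alpha(\one-\alpha)^{\one-\alpha}\,\Cpc_\alpha(f)\,\Cpc_\alpha(g)\,.
\]
\end{theorem}

It will be applied in a normalized form. Let
\[
b_\alpha(S)\coloneqq\prod_{e\in S}\alpha_e\prod_{e\notin S}(1-\alpha_e)\,.
\]

\begin{corollary}\label{c.normalized}
Let $P$, $Q$ be stable multiaffine polynomials with nonnegative coefficients such that $P(\one)=Q(\one)=1$ and $\nabla P(\one)=\nabla Q(\one)=\alpha$. Then
\[
\sum_{S\,:\,P_SQ_S>0}\frac{P_S\,Q_S}{b_\alpha(S)}\ \ge\ 1 .
\]
\end{corollary}

\begin{proof}
If $\alpha_e=0$ (resp.\ $\alpha_e=1$), then $e$ belongs to none (resp.\ all) of the sets in the supports of $P$ and $Q$, and contributes a factor $1$ to $b_\alpha(S)$. Setting these variables equal to $1$, we may assume that $0<\alpha_e<1$ for all $e$.

Put $w_e=(1-\alpha_e)/\alpha_e$, so that $1/b_\alpha(S)=w^S/\prod_e(1-\alpha_e)$. Apply Theorem~\ref{t.AOG} to $P$ rescaled by $w$, whose capacity is $w^\alpha$, and to $Q$, whose capacity is $1$. The sum is then at least
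\[
\prod_e \frac{\alpha_e^{\alpha_e}(1-\alpha_e)^{1-\alpha_e}\,w_e^{\alpha_e}}{1-\alpha_e}=1 . \qedhere
\]
\end{proof}

\subsection{The cover polynomial}\label{ss.cover_poly}

Given a model, let
\[
p\coloneqq\prod_{v\in L}p_v\,,\qquad q\coloneqq\prod_{v\in R}p_v\,,\qquad
h(x)\coloneqq\sum_{S\subset E}p_S\,q_S\,x^S .
\]
Both $p$ and $q$ are multiaffine, because each edge has one end on each side. We have $Z=h(\one)$, and $h(w)$ is the partition function with edge weights $w$.

Form the corresponding polynomial of an $M$-cover, and give all copies of an edge $e$ the same variable $x_e$. The \emph{cover polynomial} $h_M$ is the average of the result over all covers. Thus $h_1=h$ and $h_M(\one)=Z_M^M$. The next formula is the binary case of the count in \cite{V2}.

\begin{lemma}\label{l.formula}
For every $\nu\in\{0,\dots,M\}^E$,
\[
(h_M)_\nu=\frac{(p^M)_\nu\,(q^M)_\nu}{\binom{M}{\nu}}\,.
\]
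\end{lemma}

\begin{proof}
A set of edges of a cover is seen from the left as a sequence $S_1,\dots,S_M$ of subsets of $E$, and from the right as a sequence $T_1,\dots,T_M$. Its weight is $\prod_k p_{S_k}q_{T_k}$. Two given sequences describe the same set of edges exactly when each $\pi_e$ maps $\{k:e\in S_k\}$ onto $\{k:e\in T_k\}$. This requires $\sum_kS_k=\sum_kT_k$. If the common sum is $\nu$, it happens with probability $1/\binom{M}{\nu}$.
\end{proof}

\subsection{Comparison with the Bethe partition function}

The Bethe partition function can be written as
\begin{equation}\label{e.ZB}
\ZB=\sup_{\alpha\in[0,1]^E}\ \alpha^\alpha(\one-\alpha)^{\one-\alpha}\,\Cpc_\alpha(p)\,\Cpc_\alpha(q)\,;
\end{equation}
see \cite{SV}. The reader may take this as the definition. For stable models, Theorem~\ref{t.AOG} says precisely that $\ZB\le Z$. A routine estimate then limits how badly \eqref{e.main} can fail.

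\begin{proposition}\label{p.upper}
Every stable model satisfies
\[
Z_M\le(M+1)^{2|E|/M}\,\ZB\le(M+1)^{2|E|/M}\,Z .
\]
\end{proposition}

\begin{proof}
Fix $\nu\in\{0,\dots,M\}^E$ and put $\alpha=\nu/M$. Since coefficients are nonnegative, $(p^M)_\nu\le\Cpc_\alpha(p)^M$, and likewise for $q$. The binomial distribution with parameters $M$ and $\alpha_e$ has its mode at $\nu_e$, so
\[
\binom{M}{\nu_e}\alpha_e^{\nu_e}(1-\alpha_e)^{M-\nu_e}\ge\frac1{M+1}\,.
\]
By Lemma~\ref{l.formula}, each of the $(M+1)^{|E|}$ coefficients of $h_M$ is therefore at most $(M+1)^{|E|}\ZB^M$.
\end{proof}

\section{Layers of a polynomial}\label{s.layers}

\subsection{Definition and first properties}

Let $f$ be multiaffine with nonnegative coefficients, let $M\ge1$, and suppose that $(f^M)_\nu>0$. Choose a random sequence of sets $S_1,\dots,S_M$ with $\sum_kS_k=\nu$, with probability proportional to $\prod_kf_{S_k}$. We are interested in the law of $S_1$.

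\begin{definition}
The \emph{layer} of $f$ at $(M,\nu)$ is the generating polynomial of $S_1$:
\[
f^{[M,\nu]}(x)\coloneqq\frac{1}{(f^M)_\nu}\sum_S f_S\,(f^{M-1})_{\nu-S}\,x^S .
\]
We call $f$ \emph{layer-stable} if all its layers are stable.
\end{definition}

The sets $S_k$ are exchangeable and add up to $\nu$. Hence
\begin{equation}\label{e.marginals}
f^{[M,\nu]}(\one)=1\qquad\text{and}\qquad\nabla f^{[M,\nu]}(\one)=\nu/M .
\end{equation}
The gradient does not depend on $f$. So the layers of any two polynomials at the same $(M,\nu)$ are already scaled in the way that Corollary~\ref{c.normalized} requires.

Two observations are immediate:
\begin{itemize}
\item A layer of a product of polynomials in disjoint variables is a product of layers of the factors. Hence such products preserve layer-stability.
\item The layers of $1+x$ have the form $1-\alpha+\alpha x$ with $\alpha\in[0,1]$. Hence $1+x$ is layer-stable.
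\end{itemize}

\begin{example}\label{ex.K4}
The spanning tree polynomial of $K_4$ is stable but not layer-stable. Its layer at $(2,\one)$ is uniform on the trees whose complement is a tree, that is, on the $12$ Hamiltonian paths. Each of these contains exactly one of the three pairs of opposite edges. So two opposite edges occur together with probability $\frac13>\frac12\cdot\frac12$. This is impossible for a stable generating polynomial, under which distinct elements are nonpositively correlated \cite{Wa}.
\end{example}

\subsection{Uniform matroids}

\begin{proposition}\label{p.uniform}
The polynomial $f=e_r(x_1,\dots,x_k)$ is layer-stable.
\end{proposition}

\begin{proof}
Suppose $(f^M)_\nu>0$, so that $|\nu|=Mr$. If $(f^{M-1})_{\nu-S}>0$ then $|S|=r$ by homogeneity, and hence $f_S=1$. The factor $f_S$ can therefore be dropped from the definition of the layer:
\[
(f^M)_\nu\,f^{[M,\nu]}(x)=\sum_{S\subset[k]}(f^{M-1})_{\nu-S}\,x^S .
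\]
The polynomial $f(t)^{M-1}\prod_{i=1}^k(y_i+t_i)$ is stable in $(t,y)$. Its coefficient of $t^\nu$ is
\[
g(y)=\sum_{S\subset[k]}(f^{M-1})_{\nu-S}\,y^{[k]\setminus S},
\]
which is nonzero and hence stable. Having real coefficients, $g$ also does not vanish when all variables lie in the open lower half-plane. Since
\[
(f^M)_\nu\,f^{[M,\nu]}(x)=x_1\cdots x_k\;g(1/x_1,\dots,1/x_k)\,,
\]
the layer is stable.
\end{proof}

\subsection{Sums of matroids}

Direct sums of matroids correspond to products of basis polynomials. To describe $2$-sums, let $f=f_0(x)+sf_1(x)$ and $g=g_0(y)+tg_1(y)$ be the basis polynomials of matroids on disjoint sets, in which the elements $s$, $t$ are neither loops nor coloops. The $2$-sum along $s$ and $t$ has basis polynomial
\[
\phi=f_1g_0+f_0g_1 .
\]

\begin{proposition}\label{p.2sum}
If $f$ and $g$ are layer-stable, then so is $\phi$.
\end{proposition}

\begin{proof}
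Let $r=\deg f$. The term $\binom Nk(f_1g_0)^k(f_0g_1)^{N-k}$ of $\phi^N$ has degree $Nr-k$ in $x$, so a monomial $x^\lambda y^\mu$ can occur only in the term with $k=Nr-|\lambda|$. Comparing with the binomial expansions of $f^N$ and $g^N$, we get
\begin{equation}\label{e.2sum}
(\phi^N)_{(\lambda,\mu)}=\frac{(f^N)_{(\lambda,k)}\,(g^N)_{(\mu,N-k)}}{\binom Nk}\,,\qquad k=Nr-|\lambda|\,,
\end{equation}
if $0\le k\le N$. Otherwise the coefficient is zero.

Now suppose $(\phi^M)_{(\lambda,\mu)}>0$ and let $k=Mr-|\lambda|$. By \eqref{e.2sum}, the layers
\[
F=F_0+sF_1\coloneqq f^{[M,(\lambda,k)]}\,,\qquad
G=G_0+tG_1\coloneqq g^{[M,(\mu,M-k)]}
\]
are defined, and they are stable by assumption. Removing a monomial of $f_1g_0$ from $x^\lambda y^\mu$ leaves an exponent to which \eqref{e.2sum} applies with parameters $(M-1,k-1)$. Removing a monomial of $f_0g_1$ leads to $(M-1,k)$. Since $\binom Mk/\binom{M-1}{k-1}=M/k$ and $\binom Mk/\binom{M-1}{k}=M/(M-k)$, it follows that
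\[
\phi^{[M,(\lambda,\mu)]}=\frac Mk\,F_1G_0+\frac M{M-k}\,F_0G_1\,,
\]
where the first term is absent if $k=0$ and the second if $k=M$. The right side has the form $(c\,\partial_s+c'\partial_t)(FG)|_{s=t=0}$ with $c,c'\ge0$. It is nonzero, and hence stable.
\end{proof}

By induction on the number of sums, we obtain:

\begin{corollary}\label{c.2level}
Basis polynomials of $2$-level matroids are layer-stable.
\end{corollary}

\section{The degree-$M$ Bethe inequality}\label{s.positive}

\subsection{Statement and comments}

We keep the notation of \S~\ref{ss.cover_poly}.

\begin{theorem}\label{t.positive}
Suppose that every local polynomial of a model is layer-stable. This holds, in particular, if each is the basis polynomial of a $2$-level matroid or is $1+x$ at a vertex of degree one. Then, for every $M\ge2$,
\[
h_M\preceq h\cdot h_{M-1}\,,\qquad\text{and consequently}\qquad h_M\preceq h^M .
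\]
In particular $Z_M\le Z$, for any choice of nonnegative edge weights.
\end{theorem}

We remove one sheet of the cover at a time. This is the strategy of \cite{HKV}, and it goes back to Schrijver's lower bound for edge colorings \cite{Sch}. For permanents, the layers are products of linear forms and Schrijver's inequality applies to them. What is new here is the stability of the layers in the cases treated in Section~\ref{s.layers}, which lets Theorem~\ref{t.AOG} take its place.

\subsection{Proof of Theorem~\ref{t.positive}}

The polynomials $p$ and $q$ are products of layer-stable polynomials in disjoint variables, so they are layer-stable. Fix $\nu$ with $(h_M)_\nu>0$. By Lemma~\ref{l.formula}, the layers $P=p^{[M,\nu]}$ and $Q=q^{[M,\nu]}$ are defined. By \eqref{e.marginals}, they satisfy the hypotheses of Corollary~\ref{c.normalized} with $\alpha=\nu/M$.

If $P_SQ_S>0$, then all entries of $\nu-S$ lie between $0$ and $M-1$. From
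\[
\binom{M-1}{\nu_e-1}=\alpha_e\binom{M}{\nu_e}\,,\qquad
\binom{M-1}{\nu_e}=(1-\alpha_e)\binom{M}{\nu_e}
\]
we get $\binom{M-1}{\nu-S}=b_\alpha(S)\binom M\nu$. Summing over these $S$, and using Lemma~\ref{l.formula} in degrees $M-1$ and $M$,
\begin{align*}
(h\cdot h_{M-1})_\nu
&=\sum_S p_S\,q_S\,\frac{(p^{M-1})_{\nu-S}\,(q^{M-1})_{\nu-S}}{\binom{M-1}{\nu-S}}\\
&=\frac{(p^M)_\nu\,(q^M)_\nu}{\binom M\nu}\sum_S\frac{P_S\,Q_S}{b_\alpha(S)}
\ \ge\ (h_M)_\nu\,.
\end{align*}
This is the first assertion. The second follows by induction from $h_1=h$, and the last by evaluating at the edge weights. \qed

\section{Failure of the inequality for stable models}\label{s.negative}

\subsection{Statement and comments}

Let $\MK$ be the cycle matroid of $K_4$.

\begin{theorem}\label{t.negative}
For every $n\ge1$ there are homogeneous stable models $\mathcal A_n$ and $\mathcal B_n$ such that the following holds for all $M\ge2$.
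\begin{enumerate}
\item\label{i.A} The model $\mathcal A_n$ has $12n$ edges, its local polynomials are basis polynomials of $\MK$ and of uniform matroids, and
\[
\frac{Z_M}{Z}\ge\frac1{6n+1}\left(\frac{257}{256}\right)^{n/M}.
\]
\item\label{i.B} The local polynomials of $\mathcal B_n$ are basis polynomials of $\MK$ and of matroids $U_{1,k}$, and
\[
\frac{Z_M}{Z}\ge\frac1{3nM+1}\left(\frac{257}{256}\right)^{n/M}.
\]
\end{enumerate}
\end{theorem}

Example~\ref{ex.K4} suggests where to look. The matroid $\MK$ is also the classical obstruction to packing common bases \cite{DM}. But the failure of one coefficient inequality is not enough, since we have to compare the sums of all coefficients.

We exploit the fact that two opposite edges of $K_4$ are independent in a uniform spanning tree, although each is correlated with the four other edges. Requiring exactly one edge of the pair has no effect on the law of any other single edge. In a cover, the requirement ties together edges from different sheets, and the correlations come back. They produce a constant gain for each copy of a small gadget. Making the model homogeneous costs only a polynomial factor.

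\subsection{Proof of Theorem~\ref{t.negative}}

\subsubsection{First step: Trees of $K_4$}

In $K_4$, fix a pair $a$, $b$ of opposite edges and a third edge $c$. The remaining three edges are called \emph{free}. For a spanning tree $T$, let
\[
s=|T\cap\{a,b\}|-1\in\{-1,0,1\}.
\]
Listing the $16$ trees gives the following counts.
\[
\begin{array}{c|cccc}
T\cap\{a,b\} & \emptyset & \{a\} & \{b\} & \{a,b\}\\ \hline
c\notin T & 1 & 2 & 2 & 3\\
c\in T & 3 & 2 & 2 & 1
\end{array}
\]
So, given $T\cap\{a,b\}$, there are $2+s$ trees without $c$ and $2-s$ trees with $c$.

Take a second copy of $K_4$, with primed notation. Call a pair of trees $(T,T')$ \emph{admissible} if it uses exactly one of $c$, $c'$. Given $T\cap\{a,b\}$ and $T'\cap\{a',b'\}$, the number of admissible pairs is
\begin{equation}\label{e.gadget}
(2+s)(2-s')+(2-s)(2+s')=8\left(1-\tfrac14 ss'\right).
\end{equation}
Each of them uses $3-s-s'$ free edges.

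\subsubsection{Second step: The models}

A \emph{gadget} has two left vertices of degree six, each carrying the spanning tree polynomial of one of the two copies of $K_4$. It has three right vertices of degree two, carrying
\[
x_c+x_{c'}\,,\qquad x_a+x_b\,,\qquad x_{a'}+x_{b'}\,.
\]
The six free edges have no right end yet. A set of edges satisfying the five constraints is an admissible pair with $s=s'=0$. By \eqref{e.gadget} there are $4\cdot8=32$ such sets, and each uses three free edges.

Both models consist of $n$ gadgets and a \emph{reservoir}, which receives the $6n$ free edges.
\begin{itemize}
\item In $\mathcal A_n$, the reservoir is a single right vertex carrying $e_{3n}$. Its constraint is automatically satisfied, so $Z=32^n$.
\item In $\mathcal B_n$, each free edge $f$ ends at its own right vertex of degree two, whose other edge leads to a new left vertex, called the \emph{row} of $f$. Each of the $6n$ rows is joined to each of $3n$ new right vertices, called \emph{columns}. Every vertex of the reservoir carries the sum of its variables. Thus the row of $f$ must be matched to a column exactly when $f$ is used, and $Z=32^n\,(3n)!$.
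\end{itemize}

\subsubsection{Third step: Covers of a gadget}

Consider a random $M$-cover of one gadget, with no constraint at the right ends of the free edges. We claim that the expected number of valid sets of edges is at least
\begin{equation}\label{e.gain}
32^M\cdot\tfrac{257}{256}\,.
\end{equation}

Condition on $\pi_c$ and $\pi_{c'}$. They pair off the $M$ copies of the first left vertex with the $M$ copies of the second. Renumber the latter so that copies with equal index are paired. The permutations on all other edges remain independent and uniform. A valid set of edges is then a sequence of admissible pairs $(T_k,T'_k)$, $k\in[M]$, such that
\[
b\in T_k\iff a\notin T_{\tau(k)}\,,\qquad b'\in T'_k\iff a'\notin T'_{\tau'(k)}\,,
\]
where $\tau=\pi_a^{-1}\pi_b$ and $\tau'=\pi_{a'}^{-1}\pi_{b'}$ are independent and uniform.

Let $\sigma_k\in\{0,1\}$ indicate whether $a\in T_k$, and define $\sigma'_k$ in the same way. The statistic $s$ of the tree $T_k$ is
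\[
s_k=\sigma_k-\sigma_{\tau(k)}\,,
\]
and similarly for $s'_k$. There are $4^M$ choices of $(\sigma,\sigma')$. By \eqref{e.gadget}, the expected number of valid sets is $32^M\rho$, where
\[
\rho=\E\prod_{k=1}^M\left(1-\tfrac14 s_ks'_k\right)
\]
and $\sigma,\sigma',\tau,\tau'$ are now all independent and uniform.

The vectors $(s_k)$ and $(s'_k)$ are independent and have the same law. This law is exchangeable, because the law of $\tau$ is invariant under conjugation. It is also symmetric under a change of sign, as one sees by replacing $\sigma$ with $\one-\sigma$. Writing $m_j=\E[s_1\cdots s_j]$, we have $m_j=0$ for odd $j$, and so
\[
\rho=\sum_{j=0}^M\binom Mj\left(-\tfrac14\right)^jm_j^2\ \ge\ 1+\binom M2\frac{m_2^2}{16}\,.
\]
Since $\tau(1)\ne1$ with probability $1-1/M$, we have $\E[s_1^2]=\frac12(1-1/M)$. Since $\sum_ks_k=0$, we have $\E[s_1^2]+(M-1)m_2=0$. Therefore $m_2=-1/(2M)$, and
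\[
\rho\ge1+\frac{M-1}{128M}\ge\frac{257}{256}\,,
\]
which proves \eqref{e.gain}.

The identity $\sum_ks_k=\sum_ks'_k=0$ also shows that every valid set uses exactly $3M$ copies of free edges.

\subsubsection{Fourth step: Covers of the reservoir}

The gadgets are covered independently, so the expected number of ways to satisfy all of them is at least $32^{nM}(257/256)^n$. Fix the covers of the gadgets and one such way. It uses $\nu_f$ copies of each free edge $f$, with $\sum_f\nu_f=3nM$. We average over the remaining permutations, which are independent of everything fixed so far.

In $\mathcal A_n$, the used copies of $f$ arrive at a uniformly random set $I_f\subset[M]$ of $\nu_f$ sheets, independently for different $f$. Let $X_l$ be the number of $f$ with $l\in I_f$. The reservoir is satisfied when $X=(3n,\dots,3n)$.

This is a most likely value of $X$. Indeed, fix two sheets $l\ne l'$, and condition on every $I_f$ up to the transposition of $l$ and $l'$. Then $X_l+X_{l'}$ and all other coordinates are fixed, while $X_l-X_{l'}$ is a sum of independent fair signs. So, if two coordinates of a vector differ by at least $2$, moving one unit from the larger to the smaller does not decrease its probability. Such moves lead from any possible value to the constant one. As $X$ takes at most $(6n+1)^M$ values, the reservoir is satisfied with probability at least $(6n+1)^{-M}$. Hence
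\[
Z_M^M\ge 32^{nM}\left(\tfrac{257}{256}\right)^n(6n+1)^{-M},
\]
which is part~(\ref{i.A}).

In $\mathcal B_n$, condition also on the permutations between the gadgets and the rows. Then $3nM$ specified copies of rows must be matched to the $3nM$ copies of columns. There are $(3nM)!/(M!)^{3n}$ ways to assign them to the $3n$ columns of the base, $M$ to each. Suppose that a column is assigned $c_f$ copies of the row of $f$, for each $f$. These $M$ vertices are adjacent to distinct copies of the column with probability
\[
\frac{M!}{\prod_f M(M-1)\cdots(M-c_f+1)}\ \ge\ \frac{M!}{M^M}\,,
\]
and these events are independent for different columns. So the expected number of matchings is at least $(3nM)!/M^{3nM}$. This is the Kronecker product permanent that appears in Friedland's work \cite{Fr}, for the all-ones matrix.

The multinomial expansion of $(1+\dots+1)^{3nM}=M^{3nM}$ has at most $(3nM+1)^M$ terms, and the largest is $(3nM)!/((3n)!)^M$. Therefore
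\[
\frac{(3nM)!}{M^{3nM}}\ge\left(\frac{(3n)!}{3nM+1}\right)^M,
\]
and part~(\ref{i.B}) follows. \qed

\begin{remark}
The parallel edges in the gadgets can be avoided. Replace an edge by a path of length three whose two inner vertices carry the sum of their variables. This changes neither $Z$ nor $Z_M$.
\end{remark}

\subsection{Two consequences}

Let $\gamma_M$ be the supremum of $|E|^{-1}\log(Z_M/Z)$ over all homogeneous stable models with $Z>0$ and $E\neq\emptyset$. Letting $n\to\infty$ in Theorem~\ref{t.negative}(\ref{i.A}), and using Proposition~\ref{p.upper} for the upper bound, we get:

\begin{corollary}\label{c.rate}
For every $M\ge2$,
\[
\frac1{3100\,M}\le\gamma_M\le\frac{2\log(M+1)}{M}\,.
\]
\end{corollary}

Given a class $\cC$ of matroids, a \emph{$\cC$-model} is a model whose local polynomials are basis polynomials of members of $\cC$.

\begin{corollary}\label{c.binary}
Let $\cC$ be a minor-closed class of binary matroids that contains $U_{1,k}$ for every $k\ge1$. The following are equivalent:
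\begin{enumerate}
\item\label{i.all} $h_M\preceq h^M$ for every $\cC$-model and every $M\ge 2$;
\item\label{i.some} for some $M\ge2$, every $\cC$-model satisfies $Z_M\le Z$;
\item\label{i.K4} $\MK\notin\cC$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (\ref{i.all}) implies (\ref{i.some}). If $\MK\in\cC$, then every $\mathcal B_n$ is a $\cC$-model, and for any given $M\ge2$ it violates \eqref{e.main} once $n$ is large. So (\ref{i.some}) implies (\ref{i.K4}).

Finally, a binary matroid with no $\MK$ minor is a direct sum of loops, coloops and cycle matroids of series--parallel networks \cite{Br,Ox}. Series and parallel extensions are $2$-sums with $U_{2,3}$ and $U_{1,3}$, so such a matroid is $2$-level. Thus (\ref{i.K4}) implies (\ref{i.all}) by Theorem~\ref{t.positive}.
\end{proof}

\section{Applications}\label{s.appl}

\subsection{Factors, orientations and matchings}

Covers of an arbitrary loopless multigraph are defined as in \S~\ref{ss.intro_covers}, after fixing a direction on each edge.

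\begin{corollary}\label{c.graphs}
Let $H$ be a uniformly random $M$-cover of a loopless multigraph $G$, and let $MG$ be the disjoint union of $M$ copies of $G$. For each of the following kinds of object, the expected number in $H$ is at most the number in $MG$:
\begin{enumerate}
\item\label{i.factors} spanning subgraphs in which every copy of $v$ has a prescribed degree $r_v$, if $G$ is bipartite;
\item\label{i.orient} orientations in which every copy of $v$ has a prescribed in-degree $r_v$, and in particular Eulerian orientations;
\item\label{i.match} matchings with $k$ edges, for any fixed $k$, if $G$ is bipartite.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $0\le r_v\le\deg v$. For (\ref{i.factors}), apply Theorem~\ref{t.positive} with $p_v=e_{r_v}$.

For (\ref{i.orient}), subdivide every edge of $G$. Put $e_{r_v}$ at each original vertex and $e_1$ at each new one. The chosen half of an edge marks its head, and a uniform cover of the subdivision is the subdivision of a uniform cover of $G$.

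For (\ref{i.match}), attach a pendant edge to every vertex of $G$. Put $e_1$ at the original vertices and $1+x$ at the new ones. In the inequality $h_M\preceq h^M$, set the pendant variables equal to $1$ and the others equal to $t$, and compare coefficients of $t^k$.
\end{proof}

For individual $2$-covers, inequalities of this kind are due to Csikv\'ari \cite{Cs} and to Csikv\'ari and Imolay \cite{CI}. The expectations in (\ref{i.match}) are, up to sign, the coefficients of the averaged matching polynomial of Hall, Puder and Sawin \cite{HPS}.

\subsection{Three-way binary arrays}

The coefficientwise form of Theorem~\ref{t.positive} has a meaning in which covers do not appear. Fix an $m\times n$ matrix $\nu$ with entries in $\{0,\dots,M\}$. Fill an $m\times n\times M$ array with zeros and ones by placing $\nu_{ij}$ ones at uniformly random positions of the line $(i,j,\cdot)$, independently for all $(i,j)$. Given integers $0\le r_i\le n$ and $0\le c_j\le m$, consider the events
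\begin{align*}
\mathcal R&=\{\text{for all $i,k$, the line $(i,\cdot,k)$ has sum $r_i$}\},\\
\mathcal K&=\{\text{for all $j,k$, the line $(\cdot,j,k)$ has sum $c_j$}\}.
\end{align*}

\begin{corollary}\label{c.arrays}
$\P(\mathcal R\cap\mathcal K)\ge\P(\mathcal R)\,\P(\mathcal K)$.
\end{corollary}

\begin{proof}
Take the model on $K_{m,n}$ with $e_{r_i}$ at row $i$ and $e_{c_j}$ at column $j$. There are $\binom M\nu$ equally likely arrays. Of these, $(p^M)_\nu$ lie in $\mathcal R$, $(q^M)_\nu$ lie in $\mathcal K$, and $(h^M)_\nu$ lie in both. By Lemma~\ref{l.formula}, the claim is the inequality $(h^M)_\nu\ge(h_M)_\nu$.
\end{proof}

Let $N_2(n,r)$ and $N_3(n,r)$ be the numbers of binary arrays of sizes $n\times n$ and $n\times n\times n$ with all line sums equal to $r$. Take $m=M=n$ and all the data equal to $r$. The slices $(i,\cdot,\cdot)$ are independent, and so are the slices $(\cdot,j,\cdot)$. We obtain:

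\begin{corollary}
For all $0\le r\le n$,
\[
N_3(n,r)\ \ge\ \frac{N_2(n,r)^{2n}}{\binom nr^{n^2}}\,.
\]
\end{corollary}

For $r=1$ this is the classical lower bound $(n!)^{2n}/n^{n^2}$ for the number of Latin squares, usually derived from the van~der~Waerden inequality \cite[Chapter~17]{LW}.

\section{Open questions}\label{s.questions}

Theorem~\ref{t.positive} concerns the average over covers, and its proof depends on the exchangeability of the sheets. It gives no information on whether $Z(\pi)\le Z^M$ for every cover of a permanent, as conjectured in \cite{V1}. Theorem~\ref{t.negative} shows that a proof of that conjecture would have to use more than the stability of the local polynomials.

Outside the binary case, we do not know which matroids satisfy \eqref{e.main}. The $2$-level matroids have four excluded minors, namely $\MK$, the whirl $\mathcal W^3$, $Q_6$ and $P_6$ (see \cite{GS,Ox}). Our counterexample relies on an exact independence in $\MK$, and we have not decided the other three cases.

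Finally, a logarithm separates the two bounds in Corollary~\ref{c.rate}. It comes from counting the coefficients of $h_M$ crudely, and we expect that it can be removed.

\begin{conjecture}
There is an absolute constant $C$ such that $\E\,Z(\pi)\le C^{|E|}Z^M$ for every stable model and every $M$.
\end{conjecture}

\end{document}
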